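# One bit per monitor: a short proof of Yates's theorem on the age of information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yates proved that if the first-moment balance equations of a Markov age-of-information network have a non-negative solution, then all moments of the ages converge, and so does their moment generating function (MGF) on a half-line. We give an elementary one-page proof. Mark each monitor with one bit, recording whether its update was generated by a fixed deadline. These bits and the network state form a finite Markov chain, whose forward equation gives the law of each age at every time. The theorem follows by integration. As by-products, the limiting ages are of phase type, and Yates's hypothesis is equivalent to a reachability condition that does not involve the rates.

## 1. The theorem

### Model

We use the model of [1]. There are a finite state set $\mathcal Q$ and a finite set of transitions. Transition $l$ leads from state $q_l$ to state $q'_l$. It fires at rate $\lambda_l>0$ whenever the current state $q(t)$ equals $q_l$, whatever the past. Loops and parallel transitions are allowed.

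The ages form a row vector $x(t)\in[0,\infty)^n$. Between transitions every age grows at unit rate. Transition $l$ replaces $x$ by $xA_l$, where $A_l$ is a $0$–$1$ matrix with at most one $1$ in each column. Thus the new $x_j$ is the old $x_i$ if $(A_l)_{ij}=1$, and it is $0$ if column $j$ vanishes. Paths are right-continuous, and $(q(0),x(0))$ may have any law.

Throughout, $q(t)$ is ergodic with stationary probabilities $\pi_k>0$. Write $d_k=\sum_{l:\,q_l=k}\lambda_l$, and let $\sum_{l\to k}$ denote a sum over the transitions with $q'_l=k$. Then

$$
\Pr(q(t)=k)\to\pi_k,\qquad d_k\pi_k=\sum_{l\to k}\lambda_l\pi_{q_l}. \tag{1}
$$

### Notation

We work with row vectors $w=(w_{k,j})$ indexed by $\mathcal Q\times\{1,\dots,n\}$, with blocks $w_k\in\mathbb R^n$. Inequalities are entrywise. Define a square matrix $M$ by

$$
(wM)_k=d_kw_k-\sum_{l\to k}\lambda_l\,w_{q_l}A_l . \tag{2}
$$

This is the matrix $\mathbf D-\mathbf R$ of [1].

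Let $\mathbf 1=(1,\dots,1)\in\mathbb R^n$. Let $\hat A_l$ be the diagonal $0$–$1$ matrix marking the zero columns of $A_l$, so that $\mathbf 1\hat A_l=\mathbf 1-\mathbf 1A_l$. Let $\boldsymbol\pi$ have blocks $\pi_k\mathbf 1$, and let $b$ have blocks $b_k=\sum_{l\to k}\lambda_l\pi_{q_l}\mathbf 1\hat A_l$. Substituting (1) in (2) gives

$$
\boldsymbol\pi M=b. \tag{3}
$$

For a function $f$ on $[0,\infty)$, let $\langle f\rangle_t$ be the vector with entries

$$
\mathbb E\big[f(x_j(t))\,1\{q(t)=k\}\big].
$$

In particular, $p(t):=\langle 1\rangle_t$ tends to $\boldsymbol\pi$.

### Statement

The following contains Theorem 1 of [1] and its matrix forms, Theorems 2 and 3.

**Theorem (Yates).** *Suppose that the first-moment equation*

$$
vM=\boldsymbol\pi \tag{H}
$$

*has a solution $v\ge0$. Then $v>0$. Put*

$$
s_0=\min_{k,j}\ \pi_k/v_{k,j}>0 .
$$

*The matrix $M-sI$ is invertible for every $s<s_0$, and the following hold as $t\to\infty$.*

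**(a)** *Let $m\ge1$ be an integer, with $\mathbb E\,x_j(0)^m<\infty$ for all $j$. Then*

$$
\langle x^m\rangle_t\to V^{(m)}:=m!\,\boldsymbol\pi M^{-m}.
$$

*Equivalently, with $V^{(0)}=\boldsymbol\pi$, the limit is the unique solution of*

$$
d_kV^{(m)}_k=mV^{(m-1)}_k+\sum_{l\to k}\lambda_lV^{(m)}_{q_l}A_l\qquad(k\in\mathcal Q).
$$

**(b)** *Let $s<s_0$, with $\mathbb E\,e^{sx_j(0)}<\infty$ for all $j$. Then*

$$
\langle e^{sx}\rangle_t\to W:=b\,(M-sI)^{-1}.
$$

*Equivalently, the limit is the unique solution of*

$$
d_kW_k=sW_k+\sum_{l\to k}\lambda_l\big(W_{q_l}A_l+\pi_{q_l}\mathbf 1\hat A_l\big)\qquad(k\in\mathcal Q).
$$

*Summing over $k$ gives $\mathbb E\,x_j(t)^m\to\sum_kV^{(m)}_{k,j}$ in case (a), and $\mathbb E\,e^{sx_j(t)}\to\sum_kW_{k,j}$ in case (b).*

The conditions on $x(0)$ hold for every deterministic initial age vector. They are implicit in [1], where differential equations are started from these expectations. They cannot be dropped. Given the initial state, no transition occurs by time $t$ with probability at least $\exp(-t\max_kd_k)$, so a moment or MGF that starts infinite stays infinite.

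## 2. Previous proofs and what is new

Yates and Kaul [2] proved the case $m=1$. Yates [1] proved the full theorem in four stages:

1. The process is cast as a stochastic hybrid system, and Hespanha's extended generator and Dynkin formula [3] are invoked.
2. The generator is computed on the state indicators and on two families of unbounded test functions. This gives a hierarchy of differential equations for the moments and a separate inhomogeneous system for the MGF.
3. The Perron–Frobenius theorem for possibly reducible matrices shows that the eigenvalues of $-M$ have negative real parts.
4. Stability of forced linear systems is applied inductively in $m$, and again for the MGF.

This is the simplest proof of the general theorem that I know of. Abd-Elmagid and Dhillon [4] extend the theorem to joint moments, again through Dynkin's formula and the stability of differential equations.

Other methods give age distributions for particular classes of systems. Inoue, Masuyama, Takine and Tanaka [5] relate the age distribution to the delay and peak-age distributions, and apply this to single-server queues. The absorbing Markov chain method of Akar and Gamgam [6] builds an auxiliary chain for the system at hand. Akar and Ulukus [7] combine it with Palm inversion to obtain phase-type laws for the Erlang loss system. Maranzatto and Michelen [8] use time reversal to identify ages in gossip networks with first-passage times.

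**The new ingredient here is Lemma 1.** It shows that the matrix $M$ of the first-moment equation transports the entire tail distribution, exactly and at every time. One homogeneous equation for $0$–$1$ variables then replaces stages 1 and 2, and one integral replaces stage 4. The limiting tail could also be recovered from Yates's theorem by inverting the MGF. The point is that the tail is easier to obtain directly than the moments are.

Two ideas in the proof are classical. Advancing time and age together is the method of characteristics for age-structured populations, which goes back to McKendrick [9]. Lemma 2, which replaces stage 3, is the linear Lyapunov argument for positive systems [10]. We prove it in full.

Besides (1), the proof uses only the forward equation of a finite Markov chain and basic integration. It needs no extended generator, no eigenvalues and no hierarchy of moment equations. It also gives an explicit $s_0$, and it does not need the assumption, made in [1], that $q(t)$ starts in equilibrium.

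## 3. Proof of the theorem

For $t,a\ge0$, define the tail vector $S(t,a)$ by

$$
S_{k,j}(t,a)=\Pr\big(q(t)=k,\ x_j(t)\ge a\big).
$$

Note that $S(t,0)=p(t)$.

**Lemma 1.** *For all $t,a,u\ge0$, whether or not (H) is solvable,*

$$
S(t+u,\,a+u)=S(t,a)\,e^{-uM}.
$$

*Proof.* Fix $t$ and $a$, and put

$$
y_j(u)=1\{x_j(t+u)\ge a+u\}.
$$

This bit says that the update held by monitor $j$ was generated no later than the fixed time $t-a$.

Between transitions $y$ is constant, because both sides of the inequality grow at unit rate. Suppose that transition $l$ fires at time $t+u$, with $u>0$. If it copies $x_i$ to $x_j$, then it copies $y_i$ to $y_j$. If it sets $x_j=0$, then it sets $y_j=0$, since $a+u>0$. So it replaces $y$ by $yA_l$.

Hence $(q(t+u),y(u))_{u\ge0}$ is a Markov chain on the finite set $\mathcal Q\times\{0,1\}^n$. Its law $\rho_u$ satisfies the forward equation

$$
\frac{d}{du}\rho_u(k,y)=\sum_{l\to k}\lambda_l\sum_{z:\,zA_l=y}\rho_u(q_l,z)-d_k\,\rho_u(k,y).
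$$

The vector $w(u)=S(t+u,a+u)$ has blocks $w_k(u)=\sum_y\rho_u(k,y)\,y$. Multiplying the forward equation by $y$ and summing over $y$ gives

$$
w_k'=\sum_{l\to k}\lambda_lw_{q_l}A_l-d_kw_k=-(wM)_k .
$$

Therefore $w(u)=w(0)e^{-uM}$. ∎

**Lemma 2.** *If $v\ge0$ solves (H), then $v>0$, and there is a constant $C$ such that every entry of $e^{-aM}$ lies in $[0,\,Ce^{-s_0a}]$ for all $a\ge0$.*

*Proof.* By (H) and (2), $d_kv_{k,j}\ge\pi_k>0$, so $v>0$. For $c=\max_kd_k$ we have $cI-M\ge0$, so $e^{-aM}=e^{-ca}e^{a(cI-M)}\ge0$. Since $s_0v\le\boldsymbol\pi=vM$,

$$
\frac{d}{da}\Big(e^{s_0a}\,v\,e^{-aM}\Big)=e^{s_0a}\,(s_0v-\boldsymbol\pi)\,e^{-aM}\le0 .
$$

Thus $ve^{-aM}\le e^{-s_0a}v$. All terms in the product on the left are non-negative, so $C=\max v_{k,j}/\min v_{k,j}$ works. ∎

**Proof of the theorem.** Lemma 1 gives

$$
S(t,a)=
\begin{cases}
p(t-a)\,e^{-aM},& a\le t,\\[2pt]
S(0,a-t)\,e^{-tM},& a\ge t .
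\end{cases} \tag{4}
$$

Let $f(x)=x^m$ in case (a), and $f(x)=e^{sx}$ in case (b). Take expectations in

$$
f(x)=f(0)+\int_0^\infty f'(a)\,1\{x\ge a\}\,da .
$$

Tonelli's theorem applies because $f'$ has constant sign. Splitting the integral at $a=t$ and using (4), we obtain

$$
\langle f\rangle_t=f(0)\,p(t)+\int_0^tf'(a)\,p(t-a)\,e^{-aM}\,da+\big\langle f(t+\cdot)-f(t)\big\rangle_0\,e^{-tM}. \tag{5}
$$

By the assumption on $x(0)$, the vector $\langle f(t+\cdot)-f(t)\rangle_0$ is $O(1+t^m)$ in case (a) and $O(e^{st})$ in case (b). So the last term of (5) tends to $0$, by Lemma 2. By the same lemma, the integrand is bounded, uniformly in $t$, by a constant times the integrable function $|f'(a)|e^{-s_0a}$. Since $p(t-a)\to\boldsymbol\pi$ for each $a$, dominated convergence gives

$$
\langle f\rangle_t\ \longrightarrow\ f(0)\,\boldsymbol\pi+\boldsymbol\pi\int_0^\infty f'(a)\,e^{-aM}\,da . \tag{6}
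$$

It remains to evaluate the integral. For $s<s_0$, Lemma 2 and the fundamental theorem of calculus give $(M-sI)\int_0^\infty e^{sa}e^{-aM}da=I$. Hence $M-sI$ is invertible, and

$$
\int_0^\infty e^{sa}e^{-aM}da=(M-sI)^{-1},\qquad
\int_0^\infty a^{m-1}e^{-aM}da=(m-1)!\,M^{-m}.
$$

The second identity is the first differentiated $m-1$ times at $s=0$, which the exponential bound permits.

In case (a), the limit (6) is therefore $m!\,\boldsymbol\pi M^{-m}$. In case (b), by (3), it is

$$
\boldsymbol\pi+s\boldsymbol\pi(M-sI)^{-1}=\boldsymbol\pi M(M-sI)^{-1}=b\,(M-sI)^{-1}.
$$

The balance equations in the theorem are $V^{(m)}M=mV^{(m-1)}$ and $W(M-sI)=b$, written out using (2). Their solutions are unique because $M$ and $M-sI$ are invertible. ∎

## 4. By-products

The proof above does not depend on this section. We record what else formula (4) gives.

### The limit law and the meaning of the hypothesis

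Define a Markov chain on the pairs $(k,j)$, with an extra absorbing state $\dagger$. From $(k,j)$, each transition $l$ with $q'_l=k$ fires at rate $\lambda_l\pi_{q_l}/\pi_k$. It moves the chain to $(q_l,i)$ if $(A_l)_{ij}=1$, and to $\dagger$ if column $j$ of $A_l$ vanishes. Let $\tau$ be the absorption time. Informally, this chain traces an update back to its creation, in the spirit of [8].

By (1), the total firing rate at $(k,j)$ is $d_k$. Let $G$ be the generator matrix restricted to the pairs. Comparison with (2) shows that

$$
w_{k,j}=\pi_kh(k,j)\ \text{ for all }k,j
\quad\Longrightarrow\quad
(wM)_{k,j}=-\pi_k\,(Gh)(k,j). \tag{7}
$$

Iterating (7) from $h\equiv1$ gives $(\boldsymbol\pi e^{-aM})_{k,j}=\pi_k\,(e^{aG}1)(k,j)$. So (4) yields

$$
\lim_{t\to\infty}S_{k,j}(t,a)=(\boldsymbol\pi e^{-aM})_{k,j}=\pi_k\Pr\nolimits_{(k,j)}(\tau>a). \tag{8}
$$

This holds for every initial law, and it does not require (H).

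**Corollary 1.** *The following are equivalent:*

1. *Equation (H) has a non-negative solution.*
2. *Equation (H) has a real solution.*
3. *The state $\dagger$ is reachable from every pair $(k,j)$.*

*If they hold, each $x_j(t)$ converges in law to a phase-type distribution with at most $n|\mathcal Q|$ phases. If they fail, then $\mathbb E\,x_j(t)\to\infty$ for some $j$.*

*Proof.* Clearly 1 implies 2.

Assume 2. By (7), the function $h(k,j)=v_{k,j}/\pi_k$ satisfies $Gh=-1$. Let $U$ be the set of pairs from which $\dagger$ is unreachable. No jump leaves $U$. If $U$ were non-empty, we would have $Gh\ge0$ at a minimiser of $h$ on $U$, a contradiction. So 3 holds.

Assume 3. The chain is finite, so the mean absorption times $h(k,j)\ge0$ are finite. Conditioning on the first jump gives $Gh=-1$, and then (7) gives 1.

By (8), under 3 the limit law of $x_j(t)$ is the law of $\tau$ when the chain starts at $(k,j)$ with probability $\pi_k$. This law is of phase type by definition. If 3 fails, take $(k,j)\in U$. Then (8) gives $\liminf_t\mathbb E\,x_j(t)\ge a\pi_k$ for every $a$. ∎

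Thus Yates's hypothesis is necessary as well as sufficient, and its non-negativity requirement is automatic. Whether it holds does not depend on the values of the positive rates.

As an example, take the line network of [1]. It has one discrete state. Monitor $1$ is reset to zero at rate $\mu_0$, and monitor $j\ge2$ copies monitor $j-1$ at rate $\mu_{j-1}$. The absorbing chain moves along $j\to j-1\to\dots\to1\to\dagger$. So the limiting age at monitor $j$ is a sum of independent exponential variables with rates $\mu_0,\dots,\mu_{j-1}$. This is Theorem 5 of [1], obtained without inverting a matrix.

### The exact range of the MGF

The statement in [1] asserts only that some $s_0>0$ exists. Its proof covers all $s<s_*$, where $s_*$ is the least real part of an eigenvalue of $M$. Our proof covers the same range, and this range is optimal.

**Corollary 2.** *Suppose that (H) has a solution. Then $s_*\ge s_0$, and part (b) of the theorem holds for all $s<s_*$. For $s\ge s_*$, we have $\mathbb E\,e^{sx_j(t)}\to\infty$ for some $j$.*

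*Proof.* Take a complex left eigenvector $\xi$ whose eigenvalue has real part $s_*$. Then

$$
\|\xi e^{-aM}\|=e^{-s_*a}\|\xi\|, \tag{9}
$$

so Lemma 2 gives $s_*\ge s_0$.

If $s<\theta<s_*$, the Jordan form gives $e^{-aM}=O(e^{-\theta a})$. The proof of (b) then applies with $\theta$ in place of $s_0$.

If $s\ge s_*$, then by (9) some entry of the non-negative matrix $e^{sa}e^{-aM}$ has infinite integral over $a\ge0$. Since $\boldsymbol\pi>0$, the same holds for some entry $(k,j)$ of $e^{sa}\boldsymbol\pi e^{-aM}$. Because $s>0$,

$$
\mathbb E\,e^{sx_j(t)}\ge s\int_0^\infty e^{sa}S_{k,j}(t,a)\,da .
$$

The right side tends to infinity by (8) and Fatou's lemma. ∎
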